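\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OG}{\mathrm O}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\AAA}{\mathcal A}
\newcommand{\CCC}{\mathcal C}
\newcommand{\GGG}{\mathcal G}
\newcommand{\TTT}{\mathcal T}

\begin{document}
\title{Many even extremal lattices of ranks $64$, $80$ and $88$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extremal lattices carry more than $1/500$ of the mass of the
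even unimodular lattices of rank $64$, so that there are more than $10^{344}$ of them.
We also construct more than $10^{26}$ extremal lattices in each of the ranks $80$ and $88$.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a \emph{lattice}, that is, a free $\Z$-module of finite rank with a
positive-definite integral symmetric bilinear form $\intf{\ ,\ }$.
We call $x^2:=\intf{x,x}$ the \emph{norm} of $x$.
The dual lattice, the automorphism group and the least non-zero norm of $L$ are
written $L^\vee$, $\OG(L)$ and $\min(L)$.
Suppose that $L$ is \emph{even} (all norms are even) and \emph{unimodular} ($L=L^\vee$).
Then its rank $n$ is a multiple of $8$, and $\min(L)\le 2+2\lfloor n/24\rfloor$.

\begin{definition}
An even unimodular lattice attaining this bound is called \emph{extremal}.
We denote by $H(n)$ the number of isomorphism classes of extremal lattices of rank $n$.
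\end{definition}

Extremal lattices of rank $64$ were constructed by Quebbemann~\cite{Que} and Nebe~\cite{N98}.
Shimada~\cite{Sh1} obtained a further one, with automorphism group of order $119040$,
from a generalized quadratic residue code.
In~\cite{Sh2} he produced $400$ isomorphism classes by Quebbemann's method,
and suggested that there are far more.
We show that extremal lattices are in fact common in this rank.
The \emph{mass} of a set of isomorphism classes is the sum of $1/|\OG(L)|$ over the set.
By the Minkowski--Siegel formula~\cite[Chapter 16]{CS},
the even unimodular lattices of rank $64$ have mass
$$
M=\frac{|B_{32}|}{64}\prod_{i=1}^{31}\frac{|B_{2i}|}{4i}=4.7\ldots\times10^{346},
$$
where the $B_{2i}$ are the Bernoulli numbers.

\begin{theorem}\label{thm:64}
The mass of the extremal lattices of rank $64$ is greater than $M/500$.
\end{theorem}

Since $|\OG(L)|\ge2$, this gives:

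\begin{corollary}
We have $H(64)>10^{344}$.
\end{corollary}

The largest ranks in which extremal lattices are known are $80$ and $88$.
To our knowledge, the literature contains four examples of rank $80$, by
Bachoc and Nebe~\cite{BN}, Stehl\'e and Watkins~\cite{SW}, and Watkins~\cite{Wat},
and two of rank $88$, obtained recently by Sakamoto~\cite{Sak} with the aid of a computer.
As in~\cite{Sh1}, we glue copies of a small lattice along a code over its
discriminant group. Taking $E_8(4)$ as the small lattice,
we prove the following with no machine computation.

\begin{theorem}\label{thm:80}
For $n=80$ and for $n=88$, there is an explicit family of extremal lattices of rank $n$
containing more than $2^{88}$ isomorphism classes.
In particular, $H(80)$ and $H(88)$ exceed $3\times10^{26}$.
\end{theorem}

Siegel's formula for the mean number of short vectors was used to prove the existence of good lattices
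by Conway and Thompson~\cite[Chapter II]{MH}, and to show $H(40)>10^{51}$ by Peters~\cite{Pet}.
That argument fails in rank $64$, where the number of pairs $\pm x$ of norm $4$ has mean $4.546\ldots>1$.
We use configurations of up to nine vectors instead.
The method is modelled on the inclusion--exclusion of Schmidt~\cite{Sch} for random real lattices,
with a polynomial weight of the kind used in sieve theory by Selberg~\cite{Sel}.
Its numerical part consists only of evaluating the displayed formulas.

The construction for Theorem~\ref{thm:80} is an analogue modulo $4$ of
Quebbemann's construction modulo $3$.
It combines a rank-metric code of Delsarte and Gabidulin~\cite{Del,Gab}
with the parity argument from the Turyn-type construction of the Leech lattice (see~\cite{N12}).

Theorem~\ref{thm:64} is not constructive, and it determines the mass only up to the factor $500$.
A Poisson heuristic suggests that the true proportion is about one percent, but we do not prove this.
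Our methods give no extremal lattice of rank $\ge96$.

Section~\ref{sec:pre} puts Siegel's formula in the form that we need.
Section~\ref{sec:tame} estimates the mean numbers of certain configurations of vectors of norm $4$,
and Section~\ref{sec:64} deduces Theorem~\ref{thm:64}.
Section~\ref{sec:80}, which can be read independently, proves Theorem~\ref{thm:80}.

\medskip
{\bf Conventions.}
Groups act from the left.
The symbol $\approx$ means equality up to one unit in the last digit shown.

\section{Preliminaries}\label{sec:pre}
\subsection{Siegel's formula}
For a function $\Phi$ on the classes of even unimodular lattices of rank $64$, put
$\Av\Phi:=M^{-1}\sum_L\Phi(L)/|\OG(L)|$.
For the Gram matrix $T$ of an even lattice of rank $k$, put
$$
w(T):=(\det T)^{(63-k)/2}\prod_{i=0}^{k-1}\frac{\pi^{32-i/2}}{\Gamma(32-i/2)},
\qquad
\lambda:=w((4))=\frac{\pi^{32}4^{31}}{31!}\approx4.5460467.
$$

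\begin{lemma}\label{lem:siegel}
Let $k\le9$, and let $r_T(L)$ be the number of $k$-tuples in $L$ that have Gram matrix $T$
and generate a primitive sublattice. Then $\Av r_T=2^kw(T)(1+\theta)$ with $|\theta|<10^{-6}$.
\end{lemma}

\begin{proof}
Siegel's theorem for primitive representations (\cite{Sie}, see also~\cite[Section 6.8]{Kit})
states that $\Av r_T=2^kw(T)\prod_p\delta_p$.
Here $p^{64k-k(k+1)/2}\delta_p$ is the number of linearly independent $k$-tuples in $L/pL$
on which the quadratic form $x^2/2$ and the bilinear form take the values prescribed by $T$.

Suppose that $i$ vectors have been chosen.
The next one lies in an affine subspace of codimension $i$.
A non-trivial Gauss sum over this subspace is a mean of Gauss sums over $L/pL$,
and so has absolute value at most $p^{32}$.
Hence the number of choices differs from $p^{63-i}$ by at most $(p-1)p^{31}+p^i\le p^{32}$,
where $p^i$ accounts for the dependent vectors.
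Finally, $\sum_p\sum_{i\le8}p^{i-31}<3\times10^{-7}$.
\end{proof}

\subsection{Adjoining a vector of norm $4$}
Let $K$ be an even lattice of rank $k\le8$ with Gram matrix $T$.
In Sections~\ref{sec:pre}--\ref{sec:64} we write
$$
s:=31-k/2.
$$
An \emph{extension} of $K$ is a lattice $K'=K+\Z x$ of rank $k+1$ with $x^2=4$.
The Gram matrices $T'$ of extensions correspond bijectively to the vectors $y\in K^\vee$ with $y^2<4$,
where $y$ is the orthogonal projection of $x$.
Since $\det T'=(4-y^2)\det T$, we have
\begin{equation}\label{eq:ext}
w(T')=\lambda\,w(T)\rho(y),\qquad
\rho(y):=\frac{\Gamma(32)\,(1-y^2/4)^s}{\Gamma(32-k/2)\,(4\pi)^{k/2}\sqrt{\det T}}.
\end{equation}
Put $\rho(y):=0$ if $y^2\ge4$, and $\rho(Y):=\sum_{y\in Y}\rho(y)$ for $Y\subset K^\vee$.
The function $\sqrt{\det T}\,\rho$ is the density of the projection to $\R^k$
of the uniform distribution on the sphere of radius $2$ in $\R^{64}$.
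Poisson summation therefore gives
\begin{equation}\label{eq:poisson}
\rho(K^\vee)=\sum_{v\in K}j(v^2),\qquad
j(N):=\frac{31!\,J_{31}(4\pi\sqrt N)}{(2\pi\sqrt N)^{31}},\quad j(0):=1,
\end{equation}
where $J_{31}$ is the Bessel function.
Landau's inequality $|J_\nu(x)|\le0.675\,\nu^{-1/3}$ (see~\cite{Lan}) yields
\begin{equation}\label{eq:landau}
|j(N)|\le6\times10^{-9}\,(12/N)^{31/2}.
\end{equation}
We also need the following values, which can be read off from the case $k=1$
of~\eqref{eq:poisson} together with~\eqref{eq:landau}:
\begin{gather*}
b:=2j(4)\approx0.00900319,\qquad j(6)\approx1.7195\times10^{-4},\\
j(8)\approx2.130\times10^{-6},\qquad j(10)\approx-7.49\times10^{-8}.
\end{gather*}

\section{Tame lattices}\label{sec:tame}
\subsection{Definition}
\begin{definition}
A basis $x_1,\dots,x_k$ of an even lattice $K$ is \emph{tame} if $x_i^2=\min(K)=4$ for all $i$,
and the vectors of norm $4$ in $K$ are the $\pm x_i$ and at most one further pair $\pm t$,
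which is of the form $t=x_i\pm x_j$.
We then call $K$ and its Gram matrix tame as well.
If $t$ exists, the three pairs $\pm x_i,\pm x_j,\pm t$ form the \emph{triangle} of $K$.
\end{definition}

Let $\TTT_k$ be the set of tame matrices of size $k$.
Principal submatrices of a tame matrix are tame.
In the rest of this section, $K$ is tame of rank $k$ with $2\le k\le8$.

For $r=0,1,2$, let $d_r$ be the number of pairs $i<j$ with $|\intf{x_i,x_j}|=r$.
Thus $d_0+d_1+d_2=\binom k2$ and $d_2\le1$.
Let $n_N$ be the number of vectors of norm $N$ in $K$.
For $N=6,8$, let $n'_N$ be the number of those that are not of the form $\pm x_i\pm x_j$. Then
$$
n_4=2k+2d_2,\qquad n_6=2d_1+n_6',\qquad n_8=4d_0+n_8'.
$$
We put $h_k:=2^k-3-\binom k2$.

\begin{lemma}\label{lem:count}
We have $n_6'+n_8'\le2h_k$ and $\sum_{v\in K}e^{-1.31v^2}<1.35$. Moreover,
\begin{equation}\label{eq:rho}
\rho(K^\vee)=1+kb+\bigl(bd_2+2j(6)d_1+4j(8)d_0\bigr)+j(6)n_6'+j(8)n_8'+3^k\xi
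\end{equation}
with $-1.9\times10^{-7}\le\xi\le4\times10^{-8}$.
\end{lemma}

\begin{proof}
If $u\ne\pm v$ have norm at most $8$ and are congruent modulo $2K$,
then $(u+v)/2$ and $(u-v)/2$ are orthogonal vectors of norm $4$.
It follows that a vector counted by $n_6'+n_8'$ has at least three odd coordinates.
It also follows that each of the $2^k-1-k-\binom k2$ classes with this property
contains at most one pair of norm $\le8$,
except that the $k-2$ classes $t+x_l$ with $x_l$ outside the triangle may contain two.
This proves the first claim.

Distinct vectors in a class modulo $3K$ have distance at least $6$.
If such a class contains $c$ vectors of norm $N$, then $36\binom c2\le c^2N$.
Thus $c\le2,3,4,9$ for $N=10,12,14,16$, respectively.
For $N\ge18$, comparing volumes gives $c\le(1+\sqrt N/3)^8$.
By~\eqref{eq:landau}, the terms of~\eqref{eq:poisson} with $v^2\ge12$ therefore contribute
at most $4\times10^{-8}\cdot3^k$ in absolute value.
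The terms with $v^2=10$ contribute between $-1.5\times10^{-7}\cdot3^k$ and $0$.
This proves~\eqref{eq:rho}.
The same counts, with $n_4\le18$ and $n_6+n_8\le562$,
bound the exponential sum by $1+0.096+0.217+0.031$.
\end{proof}

\subsection{Extensions of a tame lattice}
\begin{lemma}\label{lem:tail}
Let $v\in K$, $r^2<4v^2$ and $0<u<1$. Then
\begin{align}
\rho(\{y\mid\intf{y,v}=r\})&\le2\,\bigl(1-r^2/(4v^2)\bigr)^s,\label{eq:plane}\\
\rho(\{y\mid y^2\ge4u\})&\le1.35\cdot2^ke^{31u/4}(1-u)^s.\label{eq:radial}
\end{align}
\end{lemma}

\begin{proof}
For $0<a\le30$ and $y_0\in K\otimes\R$, Poisson summation and Lemma~\ref{lem:count} give
$$
\frac1{(4\pi)^{k/2}\sqrt{\det T}}\sum_{y\in K^\vee}e^{-a(y-y_0)^2/4}
\le a^{-k/2}\sum_{x\in K}e^{-4\pi^2x^2/a}\le1.35\,a^{-k/2}.
$$
For~\eqref{eq:plane}, take $a=s$ and $y_0=rv/v^2$.
On the hyperplane we have $1-y^2/4\le(1-y_0^2/4)e^{-(y-y_0)^2/4}$,
and $\Gamma(32)/\Gamma(32-k/2)\le1.43\,s^{k/2}$.
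For~\eqref{eq:radial}, take $a=31/4$ and $y_0=0$.
We have $(1-y^2/4)^s\le(1-u)^se^{-a(y^2/4-u)}$ for $4u\le y^2\le4$,
and $\Gamma(32)/\Gamma(32-k/2)\le31^{k/2}$.
\end{proof}

Let $\beta=\beta(T)$ be the sum of $\rho(y)$ over the extensions for which $T'$ is not tame.

\begin{lemma}\label{lem:beta}
We have
$$
\beta\le66\cdot2^{k-s}+2n_6(5/8)^s+4d_1(3/5)^s+4(k+1)d_2(3/4)^s.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:radial}, the first term covers all $y$ with $y^2\ge2$.
Suppose that $y^2<2$. A vector of norm $\le4$ in $K'\setminus K$ is then $\pm(x+v)$
with $v\in K$ and $\intf{y,v}\le-v^2/2$.
If $v\ne0$, the Cauchy--Schwarz inequality leaves only $(v^2,\intf{y,v})=(4,-2)$ or $(6,-3)$.
So if $T'$ is not tame, one of the following holds:
\begin{enumerate}[(i)]
\item $\intf{y,v}=-3$ for some $v$ of norm $6$;
\item $d_2=0$, and $\intf{y,v}=\intf{y,v'}=-2$ for distinct $v,v'$ of norm $4$;
\item $d_2=1$, and $\intf{y,v}=-2$ for some $v$ of norm $4$.
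\end{enumerate}
In case (ii), the equality $\intf{y,v+v'}=-4$ forces $(v+v')^2=10$,
and there are $2d_1$ such sums $v+v'$.
Now apply~\eqref{eq:plane} in each case.
\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:beta} give the following bounds, uniform in $T$:
\begin{align}
\rho(K^\vee)&\le\rho_k^+:=1+(k+1)b+2(2^k-3)j(6)+4\times10^{-8}\cdot3^k,\label{eq:plus}\\
\rho(K^\vee)-\beta&\ge\rho_k^-:=1+0.008\,k\qquad(k\le6).\label{eq:minus}
\end{align}
For~\eqref{eq:minus}, note that $n_6\le2^{k+1}$, and that $4(k+1)(3/4)^s<b$ when $k\le6$.

\subsection{Sums over tame matrices}
For a function $\Phi$ on $\TTT_k$, we put
$$
[\Phi]_k:=\lambda^{-k}\sum_{T\in\TTT_k}w(T)\Phi(T),\qquad
\mu_k:=[1]_k,\quad z_k:=[n_6']_k,\quad\beta_k:=[\beta]_k.
$$
We have $\mu_0=\mu_1=1$. Define $e_0,\dots,e_8$ by
\begin{equation}\label{eq:rec}
\mu_{k+1}=(1+kb)\mu_k+e_k.
\end{equation}
Then $e_0=0$, and $|e_1|<10^{-9}$ by~\eqref{eq:ext}--\eqref{eq:landau}.
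Put $\kappa_r:=[d_r]_2/\mu_2$. These three numbers have sum $1$ and are proportional to
$1$, $2(15/16)^{61/2}$, $2(3/4)^{61/2}$. Hence
$$
\kappa_0\approx0.781456,\qquad\kappa_1\approx0.218302,\qquad\kappa_2\approx2.4171\times10^{-4},
$$
and $\eta:=b\kappa_2+2j(6)\kappa_1+4j(8)\kappa_0$ lies between $8.39\times10^{-5}$ and $8.40\times10^{-5}$.

\begin{table}[ht]
$$
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&8\\ \hline
h_k&0&2&7&19&46&104&225\\
\mu_k^-&1.009&1.025&1.049&1.083&1.126&1.180&0\\
\mu_k^+&1.010&1.037&1.076&1.130&1.202&1.303&1.453\\ \hline
z_k\le&0&0.009&0.042&0.13&0.34&0.95&3.4\\
10^6\beta_k\le&1.7&7&19&45&100&220&510\\
10^6e_k&\le86&\ge245&\le586&\ge811&\le1845&\ge1317&\le5790
\end{array}
$$
\caption{Bounds for sums over $\TTT_k$}\label{table:bounds}
\end{table}

\begin{proposition}\label{prop:bounds}
Let $\mu_k^\pm$ be the numbers in Table~\ref{table:bounds}. For $2\le k\le8$ we have
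\begin{equation}\label{eq:marginal}
\tbinom k2\kappa_r\mu_k^-\le[d_r]_k\le\tbinom k2\kappa_r\mu_k^+,\qquad\mu_k\le\mu_k^+,
\end{equation}
and the bounds in the last three rows of the table hold.
\end{proposition}

\begin{proof}
A tame matrix is built from its leading $2\times2$ block by successive tame extensions.
By~\eqref{eq:ext}, the step from size $i$ to size $i+1$ multiplies the weight
by a factor between $\lambda\rho_i^-$ and $\lambda\rho_i^+$.
Apart from the trivial entry $\mu_8^-$, the number $\mu_k^\pm$ is
$\mu_2\prod_{i=2}^{k-1}\rho_i^\pm$ rounded up or down.
As $\TTT_k$ and $w$ are invariant under permutations of the basis, we obtain~\eqref{eq:marginal}.

Next we count the vectors that contribute to $n_6'$ in a tame extension $K'$ and do not lie in $K$.
If $y^2\ge8/5$, we bound their number by $2h_{k+1}$.
If $y^2<8/5$, they are of the form $\pm(x+v)$ with $v\in K$, and the Cauchy--Schwarz inequality leaves only
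$$
(v^2,\intf{y,v})=(4,-1),\ (6,-2),\ (8,-3).
$$
The first case requires $v=\pm t$, and gives at most $2d_2$ vectors.
By Lemma~\ref{lem:tail},
\begin{multline*}
z_{k+1}\le\rho_k^+\bigl(z_k+2[d_2]_k\bigr)+4(5/6)^s\bigl(2[d_1]_k+z_k\bigr)\\
+\Bigl(4(23/32)^s\bigl(4\tbinom k2+2h_k\bigr)+60\,h_{k+1}2^k(3/5)^s\Bigr)\mu_k^+.
\end{multline*}
Starting from $z_2=0$ and using~\eqref{eq:marginal}, we obtain the row for $z_k$.
Summing Lemma~\ref{lem:beta} over $\TTT_k$ gives the row for $\beta_k$:
\begin{multline*}
\beta_k\le2(5/8)^sz_k+66\cdot2^{k-s}\mu_k^+\\
+4\tbinom k2\Bigl(\kappa_1(5/8)^s+\kappa_1(3/5)^s+(k+1)\kappa_2(3/4)^s\Bigr)\mu_k^+.
\end{multline*}
Finally, $\mu_{k+1}=[\rho(K^\vee)-\beta]_k$. Hence~\eqref{eq:rho} gives
\begin{align*}
e_k&\le\Bigl(\tbinom k2\eta+2j(8)h_k+4\times10^{-8}\cdot3^k\Bigr)\mu_k^++j(6)z_k,\\
e_k&\ge\tbinom k2\eta\,\mu_k^--1.9\times10^{-7}\cdot3^k\mu_k^+-\beta_k.
\end{align*}
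The last row records the first bound for even $k$ and the second for odd $k$.
\end{proof}

\section{Extremal lattices of rank $64$}\label{sec:64}
Consider the polynomial
$$
f(X):=(1-X)\prod_{a\in\{3,6,9,13\}}\Bigl(1-\frac Xa\Bigr)\Bigl(1-\frac X{a+1}\Bigr)
=\sum_{k=0}^9(-1)^kc_k\binom Xk.
$$
We have $f(0)=1$, and $f(X)\le0$ for every positive integer $X$. Put
$$
a_k:=c_k\lambda^k/k!,\qquad A_{10}:=0,\qquad A_k:=a_k-(1+kb)A_{k+1}.
$$
These numbers are listed in Table~\ref{table:coeff}.
Note that the $c_k$ are positive and that $c_{k+1}/c_k$ is decreasing.

\begin{table}[ht]
$$
\begin{array}{c|rrr||c|rrr}
k&34398\,c_k&a_k&A_k&k&34398\,c_k&a_k&A_k\\ \hline
0&34398&1.00000&0.00594&5&22174&10.43035&6.29893\\
1&34398&4.54605&0.99406&6&16494&5.87846&3.95346\\
2&33166&9.96317&3.52029&7&10542&2.44004&1.82635\\
3&30702&13.97603&6.32892&8&5208&0.68500&0.57731\\
4&27006&13.97177&7.44600&9&1512&0.10045&0.10045
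\end{array}
$$
\caption{The coefficients $c_k$ (exact) and $a_k$, $A_k$ (rounded)}\label{table:coeff}
\end{table}

Let $L$ be an even unimodular lattice of rank $64$.
A \emph{short pair} is a pair $\pm x$ of vectors of norm $4$ in $L$.
Let $X=X(L)$ be the number of short pairs.
A set $S$ of short pairs is \emph{good} if the primitive sublattice $K(S):=L\cap\Q S$ has a tame basis.
There are two kinds of good sets: tame bases of $K(S)$, taken up to order and signs,
and the sets of all short pairs of a tame $K(S)$ with a triangle.
A set of the second kind contains exactly three tame bases of $K(S)$.
Subsets of good sets are good, and so is every set with at most one element.

Let $G_k$ be the number of good sets of size $k$.
Let $D_k$ be the number of couples $(S,\pm x)$, where $S$ is good of size $k$
and $\pm x$ is a short pair such that $S\cup\{\pm x\}$ is not good.

\begin{proposition}\label{prop:sieve}
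The number
$$
\Psi(L):=\sum_{k=0}^9(-1)^kc_kG_k-\sum_{k=2,4,6,8}\frac{c_{k+1}}{k+1}D_k
$$
is equal to $1$ if $X=0$, and is at most $0$ if $X>0$.
\end{proposition}

\begin{proof}
The case $X=0$ is clear. Let $X>0$, and put $u_k:=c_k\binom Xk$ and $U_l:=\sum_{k\le l}(-1)^ku_k$.
The sequence $u_k$ is log-concave, hence unimodal.
Let $l\le9$ be odd. If $u_0\le\dots\le u_l$, then $U_l\le0$.
Otherwise $u_l\ge\dots\ge u_9$, and $U_l\le U_9=f(X)\le0$.
It follows that $U_l\le u_{l+1}$ for even $l\le8$.

Order the short pairs uniformly at random, and let $\ell\ge1$ be the length of the longest
good initial segment of length at most $9$.
Then $G_k=\binom Xk\Pr(\ell\ge k)$ for $k\le 9$, so that
$$
\sum_{k=0}^9(-1)^kc_kG_k=\sum_{l=1}^9U_l\Pr(\ell=l)\le\sum_{l=2,4,6,8}u_{l+1}\Pr(\ell=l).
$$
For $l\le8$ we have $(l+1)\binom X{l+1}\Pr(\ell=l)=D_l$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:64}]
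We estimate $\Av\Psi$ by Lemma~\ref{lem:siegel}, omitting the factors $1+\theta$ for the moment.
Counting the two kinds of good sets gives
$$
c_k\Av G_k=a_k\Bigl(\mu_k+\frac k{3\lambda}[d_2]_{k-1}\Bigr),
$$
where the second term occurs only for $k\ge3$.
By~\eqref{eq:rec} and the two tables,
\begin{equation}\label{eq:main}
\sum_{k=0}^9(-1)^ka_k\mu_k=A_0-\sum_{k=0}^8(-1)^kA_{k+1}e_k>0.00593-0.00240>0.0035.
\end{equation}
By~\eqref{eq:marginal},
\begin{equation}\label{eq:triangles}
\sum_{k=3}^9(-1)^k\frac{ka_k}{3\lambda}[d_2]_{k-1}\ge\frac{\kappa_2}3\,(151.69-159.22)>-0.00061.
\end{equation}

Let $(S,\pm x)$ be counted by $D_k$, and fix a tame basis of $K=K(S)$ in $S$.
We have $x\notin K$, and the extension $K'=K+\Z x$ is either primitive and not tame, or not primitive.
The primitive extensions contribute to $c_{k+1}\Av D_k/(k+1)$ at most
$$
a_{k+1}\Bigl(\beta_k+\frac k{3\lambda}\beta_{k-1}\Bigr),
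$$
where the second term is absent for $k=2$.
The sum of these bounds over $k=2,4,6,8$ is less than $0.00061$.

Suppose that $K'$ has index $m\ge2$ in its primitive closure, and let $i\le8$ be the rank of $K$.
The closure is $K+\Z(x+v)/m$ for one of the $m^i$ classes $v\in K/mK$,
and its weight is $m^{i-62}w(T')$.
As $\sum_{m\ge2}m^{-46}<2^{-45}$, these extensions contribute less than $10^{-10}$ in total.

The absolute values of all the terms considered have sum less than $70$.
Hence the factors $1+\theta$ change the result by less than $7\times10^{-5}$.
Combining the estimates, we obtain
$$
\Av\Psi>0.0035-0.00061-0.00061-0.0001>0.0021.
$$
By Proposition~\ref{prop:sieve}, the lattices without vectors of norm $4$ have mass greater than $0.0021M$.
By Lemma~\ref{lem:siegel} and $w((2))=2^{-31}\lambda$,
the lattices with a vector of norm $2$ have mass less than $10^{-8}M$.
The theorem follows.
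\end{proof}

\section{Extremal lattices of ranks $80$ and $88$}\label{sec:80}
\subsection{A code over $\F_{16}$}
Put $F:=\F_{16}$, let $\Tr\colon F\to\F_2$ be the trace, and let $m\in\{10,11\}$.
We define $P\subset F^\times$ with $|P|=m$ by removing from $F^\times$
the five fifth roots of unity if $m=10$, and a coset $a+\F_4$ with $a\notin\F_4$ if $m=11$.
A \emph{line} is a subset $\{p,q,p+q\}$ of $P$.
Let $\AAA$ be the space of $\F_2$-linear maps $F\to F$ of the form
$p\mapsto g_0p+g_1p^2+g_2p^4$ with $g_i\in F$, and put
$$
C:=\{(\gamma(p))_{p\in P}\mid\gamma\in\AAA\}\subset F^P.
$$
Let $C^\perp$ be the dual of $C$ for the pairing $\sum_p\Tr(u_pv_p)$.
It coincides with the $F$-linear dual.

\begin{lemma}\label{lem:code}
\begin{enumerate}[\rm(1)]
\item The set $P$ spans $F$ and has sum $0$. Each of its points lies on at least two lines.
\item An $\F_2$-linear form on $F$ takes the value $1$ at most $2m-14$ times on $P$.
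\item We have $|C|=2^{12}$, and the non-zero words of $C$ have weight at least $7$.
\item A non-zero word of $C^\perp$ of weight at most $3$ has a line as its support, and is constant on it.
\end{enumerate}
\end{lemma}

\begin{proof}
The removed set has sum $0$ and at most five elements,
and each point of $F^\times$ lies in seven triples $\{p,q,p+q\}$ of $F^\times$. This gives (1).
A non-zero linear form takes the value $1$ at eight points of $F^\times$.
For $m=10$ the removed set spans $F$ and has sum $0$, so it contains at least two of them. This gives (2).
A non-zero element of $\AAA$ has at most three roots in $F^\times$, whence (3).

If at most three elements $p\in F$ are independent over $\F_2$, then the vectors $(p,p^2,p^4)$
are independent over $F$, by the Moore determinant.
So the support of a word as in (4) is a line.
The constant words on this line belong to $C^\perp$, and $C^\perp$ has no word of weight $1$ or $2$.
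This gives (4).
\end{proof}

\subsection{Construction}
Let $E$ be the root lattice $E_8$, and put $Q(x):=x^2/2$ on $E$ and on $E^P$.
Since $E\otimes\Z_2$ is a sum of four hyperbolic planes, we can write $E/4E=U\oplus V$,
where $U$ and $V$ are dual free $\Z/4\Z$-modules of rank $4$, and
$$
Q(u+v)\equiv\intf{u,v}\bmod4\qquad(u\in U,\ v\in V).
$$
A bar denotes reduction modulo $2$.
We identify $\bar U$ and $\bar V$ with $F$ so that their pairing is $\Tr(uv)$,
and regard $C\subset\bar V^P$ and $C^\perp\subset\bar U^P$.
Let $\Delta\subset\bar U^P$ consist of the constant words, and $Z\subset\bar V^P$ of the words with sum $0$.
By Lemma~\ref{lem:code}(1), we have $C\subset Z$. In $\bar E^P$, put
$$
W:=\Delta\oplus C,\qquad\text{so that}\qquad W^\perp=C^\perp\oplus Z.
$$

Choose an $\F_2$-linear map $\varphi\colon C\to\bar V$ and an alternating form
$\omega\colon C\times C\to\F_2$. There are $2^{48+66}=2^{114}$ choices. Put
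\begin{align*}
Y&:=\{y\in V^P\mid\bar y\in C,\ \textstyle\sum_py_p=2\varphi(\bar y)\},\\
\CCC&:=\{u+y\mid u\in U^P,\ y\in Y,\ \intf{u,y'}=2\omega(\bar y,\bar y')\text{ for all }y'\in Y\}.
\end{align*}
Then $\CCC$ is a code of length $m$ over the discriminant group $E/4E$ of $E_8(4)$.
Let $L_{\varphi,\omega}$ be its inverse image in $E^P$, with the form $\frac14\intf{\ ,\ }$.
The reduction $Y\to C$ is surjective with kernel $2Z$.
In particular, $\CCC$ determines $(\varphi,\omega)$.

\begin{proposition}\label{prop:extremal}
The lattice $L=L_{\varphi,\omega}$ is extremal of rank $8m$.
\end{proposition}

\begin{proof}
For each $y\in Y$ there are $4^{4m}/|Y|$ admissible $u$, so $|\CCC|=4^{4m}$.
On $\CCC$ we have $Q(u+y)\equiv2\omega(\bar y,\bar y)=0\bmod4$.
Hence $L$ is even and unimodular. We claim that
\begin{equation}\label{eq:layers}
\{\bar z\mid z\in E^P,\ 2z\in L\}=W^\perp,\qquad\{\bar x\mid x\in L\}=W.
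\end{equation}
The first equality is immediate from the definition of $\CCC$.
Taking $y'\in2Z$ in that definition shows $\bar x\in W$, and the second equality follows by comparing orders.

Let $x\in L$ be non-zero. We must show that $Q(x)\ge16$.
As $4$ divides $Q(x)$, it suffices to show that $Q(x)>12$.
Write $\bar x_p=(u,\gamma(p))\in\bar U\oplus\bar V$ with $u\in F$ and $\gamma\in\AAA$. Then
$$
Q(x_p)\equiv\Tr(u\gamma(p))\bmod2,
$$
and the right-hand side is a linear form in $p$.

If $u\ne0$, then every $x_p$ is non-zero, and at most $2m-14$ of the $Q(x_p)$ are odd.
Hence $Q(x)\ge14$.

If $u=0$ and $\gamma\ne0$, then every $Q(x_p)$ is even, and at least seven of the $x_p$ are non-zero.
Again $Q(x)\ge14$.

Otherwise $x=2z$, where $\bar z=u'+v'$ with $u'\in C^\perp$ and $v'\in Z$.
Suppose that $Q(z)\le3$, so that $z$ has at most three non-zero components.
If $u'\ne0$, these components are indexed by a line on which $u'$ is a constant $c$, and $Q(z)=3$.
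But $Q(z)\equiv\Tr(c\sum_pv'_p)=0\bmod2$, a contradiction.
If $u'=0$, then every $Q(z_p)$ is even, so $z$ has a single non-zero component.
Then $v'=0$ and $z\in2E^P$, which contradicts $Q(z)\le3$.
Thus $Q(x)=4Q(z)\ge16$.
\end{proof}

\subsection{Isomorphism classes}
We call the $m$ factors of $(E\otimes\Q)^P$ the \emph{blocks}.
Let $\GGG$ be the stabilizer of $W$ in $\OG(E^P)=\OG(E)\wr\mathfrak S_m$.
Neither $W$ nor $W^\perp$ has a word of weight $1$, so $L_{\varphi,\omega}$ meets each block in $4E$.
By~\eqref{eq:layers}, an isometry between two of our lattices that permutes the blocks
therefore belongs to $\GGG$.

For $S\subset P$, let $\varepsilon_S\in\GGG$ act by $-1$ on the blocks in $S$ and by $1$ on the others.
It preserves $L_{\varphi,\omega}$ if and only if the restriction to $S$ of every word of $W$ lies in $W^\perp$.
This is equivalent to $\sum_{p\in S}p=0$, which holds for $2^{m-4}$ sets $S$.

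\begin{lemma}\label{lem:group}
\begin{enumerate}[\rm(1)]
\item We have $|\GGG|\le900\cdot2^{m+12}$.
\item The involutions in $\GGG\cap\OG(L_{\varphi,\omega})$ whose $(-1)$-eigenspace
has dimension $24$ are exactly the $\varepsilon_S$ with $S$ a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g\in\GGG$ as $(gx)_{\tau(p)}=g_p(x_p)$, with $\tau$ a permutation of $P$ and $g_p\in\OG(E)$.
The words of $W^\perp$ supported on two given points are the $(v,v)$ with $v\in\bar V$.
Hence all the $g_p$ preserve $\bar V$ and induce the same automorphism $h$ of it.
So $g$ preserves $C=W\cap\bar V^P$.
Applying $g$ to the word $(p)_{p\in P}$ shows that $\tau$ extends to an $\F_2$-linear automorphism of $F$.
Thus $h\AAA\tau^{-1}=\AAA$.

The annihilator of $\AAA$ for the trace form of the matrix algebra $\operatorname{End}_{\F_2}(F)$ is $F\sigma$,
where $\sigma(p)=p^2$. Hence $\tau F\sigma h^{-1}=F\sigma$.
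Taking quotients of non-zero elements, we see that $\tau$ normalizes $F$.
So $\tau$ is semilinear, and $h$ is semilinear for the same field automorphism.
There are at most $4\cdot15^2=900$ pairs $(\tau,h)$.

Now suppose that $\tau=h=1$. Then $\bar g_p(u,v)=(u,v+\alpha_p(u))$, where
\begin{equation}\label{eq:alpha}
\Tr(u\,\alpha_p(u))=0,\qquad(\alpha_p(u))_{p\in P}\in C\qquad(u\in F).
\end{equation}
The second condition gives $\alpha_p(u)=\sum_{i,j\in\Z/4\Z}g_{ij}\,p^{2^i}u^{2^j}$ with $g_{3j}=0$.
Polarizing the first gives $g_{i-j,-j}=\sigma^{-j}(g_{ij})$.
The terms with $j\ne0$ then cancel in pairs in $\Tr(u\,\alpha_p(u))$, so $g_{i0}=0$.
Hence all $g_{ij}$ are determined by $g_{11}$, $g_{21}$ and $g_{02}$.
Since the kernel of $\OG(E)\to\OG(\bar E)$ is $\{\pm1\}$,
there are at most $2^{12}\cdot2^m$ such $g$.

(2) Let $g$ be such an involution. Then $\tau^2=h^2=1$.
If the field automorphism is non-trivial, then $\tau$ is $\F_4$-linear and fixes at most three points of $P$.
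So it contains at least four transpositions, and the eigenspace has dimension at least $32$.
Therefore $\tau,h\in F^\times$, and so $\tau=h=1$.

Suppose that $\alpha_p\ne0$ for some $p$. By~\eqref{eq:alpha}, this holds for at least seven $p$.
For each of them, let $K\ne0$ be the kernel of $1+g_p$ on $E$, and let $r$ be its rank.
As $E$ is unimodular, we have $(1-g_p)E=2K^\vee$.
This lattice reduces into $\bar V$, so its norms are divisible by $4$.
Hence $\min(K)\min(K^\vee)\ge2$.
The Hermite constant is less than $\sqrt2$ in ranks at most $3$, so $r\ge4$.
The eigenspace of $g$ then has dimension at least $28$, a contradiction.

Thus $g=\varepsilon_S$ with $|S|=3$. This preserves the lattice exactly when $S$ is a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:80}]
Let $L=L_{\varphi,\omega}$, and let $\Sigma$ be a Sylow $2$-subgroup of $\GGG\cap\OG(L)$
containing $\varepsilon_S$ for every line $S$.
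The group $\Sigma$ determines the blocks.
Indeed, by Lemmas~\ref{lem:code}(1) and~\ref{lem:group}(2), they are the non-zero intersections
of two distinct $24$-dimensional $(-1)$-eigenspaces of involutions in $\Sigma$.
Hence the normalizer of $\Sigma$ in $\OG(L)$ lies in $\GGG$.
A proper subgroup of a finite $2$-group is properly contained in its normalizer,
so $\Sigma$ is a Sylow $2$-subgroup of $\OG(L)$.

Let $L'=L_{\varphi',\omega'}$ be isomorphic to $L$, and choose $\Sigma'$ in the same way.
By Sylow's theorem, some isometry $L\to L'$ carries $\Sigma$ to $\Sigma'$.
It permutes the blocks, and so belongs to $\GGG$.
Thus an isomorphism class contains at most
$$
|\GGG|/2^{m-4}\le900\cdot2^{16}<2^{26}
$$
of the $2^{114}$ lattices $L_{\varphi,\omega}$.
All of these are extremal by Proposition~\ref{prop:extremal}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} C.~Bachoc and G.~Nebe, Extremal lattices of minimum $8$ related to the Mathieu group $M_{22}$,
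\emph{J. Reine Angew. Math.} 494 (1998).
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{Del} P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory,
\emph{J. Combin. Theory Ser. A} 25 (1978).
\bibitem{Gab} E.~M.~Gabidulin, Theory of codes with maximum rank distance, \emph{Probl. Inf. Transm.} 21 (1985).
\bibitem{Kit} Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.
\bibitem{Lan} L.~J.~Landau, Bessel functions: monotonicity and bounds, \emph{J. London Math. Soc.} (2) 61 (2000).
\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.
\bibitem{N98} G.~Nebe, Some cyclo-quaternionic lattices, \emph{J. Algebra} 199 (1998).
\bibitem{N12} G.~Nebe, An even unimodular $72$-dimensional lattice of minimum $8$,
\emph{J. Reine Angew. Math.} 673 (2012).
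\bibitem{Pet} M.~Peters, Definite unimodular $48$-dimensional quadratic forms, \emph{Bull. London Math. Soc.} 15 (1983).
\bibitem{Que} H.-G.~Quebbemann, A construction of integral lattices, \emph{Mathematika} 31 (1984).
\bibitem{Sak} R.~Sakamoto, Two extremal even unimodular lattices of rank $88$, arXiv:2609.15633.
\bibitem{Sch} W.~M.~Schmidt, The measure of the set of admissible lattices, \emph{Proc. Amer. Math. Soc.} 9 (1958).
\bibitem{Sel} A.~Selberg, Lectures on sieves, in \emph{Collected papers}, Vol.~II, Springer, 1991.
\bibitem{Sh1} I.~Shimada, An even extremal lattice of rank $64$, arXiv:1710.02629.
\bibitem{Sh2} I.~Shimada, A note on Quebbemann's extremal lattices of rank $64$, arXiv:2106.04828.
\bibitem{Sie} C.~L.~Siegel, \"Uber die analytische Theorie der quadratischen Formen, \emph{Ann. of Math.} 36 (1935).
\bibitem{SW} D.~Stehl\'e and M.~Watkins, On the extremality of an $80$-dimensional lattice,
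in \emph{Algorithmic number theory (ANTS-IX)}, Springer, 2010.
\bibitem{Wat} M.~Watkins, Another $80$-dimensional extremal lattice, \emph{J. Th\'eor. Nombres Bordeaux} 24 (2012).
\end{thebibliography}
\end{document}
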